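\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[On the Lipschitz estimate for the master equation]{A remark on the Lipschitz estimate for the finite state master equation with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Lipschitz estimate of Bertucci, Lasry and Lions for the monotone master equation with finitely many states and common jumps. The squared distance between two points of the graph of the solution is a subsolution of a scalar linear equation, monotonicity provides a supersolution, and it suffices to compare them. The equation is not differentiated, one comparison covers both cases of the theorem, and one of its strong monotonicity assumptions turns out to be unnecessary.
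\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This note contains a new proof of Theorem 2 of \citep{BLL}, the regularity theorem for Mean Field Games (MFG) with finitely many states and a common noise. It has two parts. The first one, together with a maximum principle proved in the appendix, is the complete proof. The second one discusses the constants and the class of solutions, and is not needed for the first.

MFG go back to Lasry and Lions \citep{LL,Lions}. In the model of \citep{BLL}, the players occupy $d$ states, and their distribution $x\in\R^d$ is moved by an affine map $Tx=Sx+e$ at the jump times of a Poisson process of rate $\lambda\geq0$. After a reversal of time, the value $U(t,x)\in\R^d$ of the game solves the master equation
\begin{equation}\label{ME}
\begin{cases}
\partial_tU+(F(x,U)\cdot\nabla)U+\lambda\big(U-S^*U(t,Tx)\big)=G(x,U)\text{ in }(0,t_f)\times\R^d;\\
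U(0,x)=U_0(x)\text{ in }\R^d.
\end{cases}
\end{equation}
Suppose that $U_0$ and $(G,F)$ are Lipschitz and monotone. Theorem 2 of \citep{BLL} states that $U$ is Lipschitz in $x$, uniformly on $(0,t_f)$, in two cases: when $U_0$ and $G$ are both strongly monotone, and when $F$ is strongly monotone. The existence theory for \eqref{ME} rests on this estimate \citep{BLL2,B}.

The proof in \citep{BLL}, which follows \citep{Lions}, differentiates the equation and applies the maximum principle to a quadratic expression in $D_xU$. The same method is used in \citep{B}, and in \citep{BLL2} where it also yields a regularizing effect that we do not consider. The simplest proof we know of, and the closest to ours, is that of Bertucci and Meynard \citep[Section 2 and Theorem 3.16]{BM}, written for a bounded domain and another type of noise. They replace derivatives by the increments $\xi=x-y$ and $\eta=U(t,x)-U(t,y)$, and we borrow this from them. Increments are used in the same spirit for monotone forward-backward stochastic equations; see \citep{PW}, and \citep{Wu} for jumps.

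The proofs in \citep{BLL,BLL2,B,BM} propagate the sign of $\la\xi,\eta\ra-\beta(t)|\eta|^2$, or of its infinitesimal version, with a further term $\gamma(t)|\xi|^2$ in the second case. The term in $\beta$ creates errors which have to be absorbed. In the first case this is the role of the strong monotonicity of $G$. In the second one it leads to coupled differential inequalities for $\beta$ and $\gamma$, to be solved while keeping $\beta$ positive.

Our observation is that there is no such error if $|\eta|^2$ is replaced by $|\xi|^2+|\eta|^2$. Up to an exponential factor, this quantity is a subsolution on its own, for any Lipschitz data. It is therefore dominated by a multiple of \emph{any} supersolution which is coercive at $t=0$. In the first case $\la\xi,\eta\ra$ is such a supersolution, whether or not $G$ is strongly monotone. In the second one it is enough to add an exponential multiple of $|\xi|^2$. We have not found this argument, or the resulting weakening of the assumptions, in the literature on \eqref{ME}.

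\section{Regularity from monotonicity}
\subsection{Setting of the problem}
A map $A$ from a Euclidean space into itself is $\alpha$ monotone if $\la A(z)-A(z'),z-z'\ra\geq\alpha|z-z'|^2$ for all $z,z'$, and monotone if this holds with $\alpha=0$. Throughout the note, the maps
\[
U_0:\R^d\to\R^d,\qquad (G,F):\R^{2d}\ni(x,p)\mapsto(G(x,p),F(x,p))\in\R^{2d}
\]
are $L$-Lipschitz. By a solution of \eqref{ME} we mean a map $U$ which is continuous on $[0,t_f)\times\R^d$, is differentiable for $t>0$, satisfies \eqref{ME} pointwise, and has at most linear growth:
\begin{equation}\label{growth}
\sup_{t\leq t_1,\ x\in\R^d}\frac{|U(t,x)|}{1+|x|}<\infty\quad\text{for every }t_1<t_f.
\end{equation}

\begin{Rem}
The behavior at infinity is left implicit in \citep{BLL}. Without any restriction on it, the theorem fails in both of its cases (section \ref{sec:example}). Condition \eqref{growth} is implied by the conclusion of the theorem, so it excludes no classical solution for which this conclusion holds. The size of the supremum does not enter our estimates.
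\end{Rem}

\subsection{Three identities}
We fix a solution $U$ and consider the following functions of $(t,x,y)$:
\[
\begin{aligned}
\xi&=x-y, & f&=F(x,U(t,x))-F(y,U(t,y)),\\
\eta&=U(t,x)-U(t,y),\qquad & g&=G(x,U(t,x))-G(y,U(t,y)).
\end{aligned}
\]
We set $N=|\xi|^2+|\eta|^2$, so that $|f|^2+|g|^2\leq L^2N$. For a function $\phi$ of $(t,x,y)$, we write $\tilde\phi(t,x,y)=\phi(t,Tx,Ty)$ and
\[
\begin{aligned}
D\phi&=\partial_t\phi+F(x,U(t,x))\cdot\nabla_x\phi+F(y,U(t,y))\cdot\nabla_y\phi,\\
\cL\phi&=D\phi+\lambda(\phi-\tilde\phi).
\end{aligned}
\]
The linear operator $\cL$ obeys the maximum principle (lemma \ref{max} in the appendix). The first identity below is the one by which monotonicity is propagated in \citep{Lions,BLL}, and the square completed in the third one has its counterpart in \citep{BLL}.

\begin{Lemma}\label{ident}
We have
\begin{align}
\cL\la\xi,\eta\ra&=\la g,\xi\ra+\la f,\eta\ra=:Q,\label{id1}\\
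\cL|\xi|^2&=2\la f,\xi\ra+\lambda\big(|\xi|^2-|S\xi|^2\big),\label{id2}\\
\cL|\eta|^2&=2\la g,\eta\ra+\lambda\big(|S\eta|^2-|\eta|^2-|S\eta-\tilde\eta|^2\big).\label{id3}
\end{align}
\end{Lemma}
\begin{proof}
Clearly $D\xi=f$ and $\tilde\xi=S\xi$, while \eqref{ME} gives $D\eta=g+\lambda(S^*\tilde\eta-\eta)$. By the product rule, $D|\xi|^2=2\la f,\xi\ra$ and
\[
D\la\xi,\eta\ra=Q+\lambda\big(\la\tilde\xi,\tilde\eta\ra-\la\xi,\eta\ra\big),\qquad
D|\eta|^2=2\la g,\eta\ra+2\lambda\big(\la S\eta,\tilde\eta\ra-|\eta|^2\big).
\]
It remains to add $\lambda(\phi-\tilde\phi)$ in each case.
\end{proof}

\subsection{The Lipschitz estimate}
We use the constants
\[
\Lambda=\lambda(\|S\|^2-1)^+,\qquad C=2L+\lambda+\Lambda,\qquad k=\frac{4L^2}{\alpha}+3L+\Lambda.
\]

\begin{Theorem}\label{main}
Let $U_0$ and $(G,F)$ be monotone and $L$-Lipschitz. Assume that, for some $\alpha>0$, one of the following holds:
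\begin{itemize}
\item[(i)] $U_0$ is $\alpha$ monotone;
\item[(ii)] $F(x,\cdot)$ is $\alpha$ monotone for every $x$.
\end{itemize}
Then, for every $t_f>0$, every solution $U$ of \eqref{ME} satisfies
\[
|U(t,x)-U(t,y)|\leq\frac{\sqrt2\,(1+L^2)}{c}\,e^{Ct}\,|x-y|\quad\text{for }0\leq t<t_f,\ x,y\in\R^d,
\]
where $c=\alpha$ in case (i) and $c=e^{-kt_f}$ in case (ii).
\end{Theorem}

\begin{proof}
\textit{A subsolution.} Adding \eqref{id2} and \eqref{id3}, we get $\cL N\leq CN$, that is, $\cL(e^{-Ct}N)\leq0$.

\medskip
\noindent\textit{A supersolution.} Let $V=\la\xi,\eta\ra+\gamma(t)|\xi|^2$, with $\gamma=0$ in case (i) and $\gamma(t)=e^{k(t-t_f)}\leq1$ in case (ii). We have $V\geq c|\xi|^2$ at $t=0$, and we claim that $\cL V\geq0$. The monotonicity of $(G,F)$ gives $Q\geq0$, which by \eqref{id1} is the claim in case (i). In case (ii), we have $\la f,\eta\ra\geq\alpha|\eta|^2-L|\xi||\eta|$. Since $|f|,|g|\leq L(|\xi|+|\eta|)$, we obtain from \eqref{id2}
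\[
Q+\cL|\xi|^2\geq\alpha|\eta|^2-4L|\xi||\eta|-(3L+\Lambda)|\xi|^2\geq-k|\xi|^2.
\]
Hence $\cL V=Q+\gamma\big(\cL|\xi|^2+k|\xi|^2\big)\geq(1-\gamma)Q\geq0$.

\medskip
\noindent\textit{Comparison.} Let $M=(1+L^2)/c$. At $t=0$ we have $N\leq(1+L^2)|\xi|^2\leq MV$. By \eqref{growth}, $N$ and $V$ grow at most quadratically, so lemma \ref{max} applies to $MV-e^{-Ct}N$ and gives
\[
N\leq Me^{Ct}V\leq Me^{Ct}|\xi|\,(|\eta|+|\xi|)\leq\sqrt2\,Me^{Ct}|\xi|\sqrt N.
\]
Thus $|\eta|\leq\sqrt N\leq\sqrt2\,Me^{Ct}|\xi|$.
\end{proof}

\begin{Rem}
Theorem \ref{main} contains \citep[Theorem 2]{BLL}. In case (i), that result requires in addition that $G$ be $\alpha$ monotone. In case (ii), its proof uses the $\alpha$ monotonicity of $F$ in the joint form
\[
\la G(x,p)-G(y,q),x-y\ra+\la F(x,p)-F(y,q),p-q\ra\geq\alpha|p-q|^2,
\]
which we only require for $x=y$.
\end{Rem}

\begin{Rem}
The term $\gamma|\xi|^2$ comes from \citep{Lions,BLL}. Here it amounts to replacing $U$ by $U+\gamma(t)x$, whose initial value is strongly monotone, and so to reducing (ii) to (i). Shears of this kind are used by Bansil and M\'esz\'aros \citep{BaM} to uncover monotonicity in other master equations.
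\end{Rem}

\section{Some complements}
\subsection{Dependence of the constant on the data}
Two refinements accompany the theorem in \citep{BLL}. Under the assumptions made there, the bound depends on the noise only through $\Lambda$. Moreover it is uniform in time if all the data are strongly monotone. For completeness we deduce both from lemma \ref{ident}. This is the only place where the strong monotonicity of $G$ is useful, and we use it as in \citep{BLL,BM}.

\begin{Prop}
In the setting of theorem \ref{main}, assume in case (i) that $G(\cdot,p)$ is $\alpha$ monotone for every $p$. Then, in both cases, the Lipschitz constant of $U(t,\cdot)$ is bounded in terms of $\alpha,L,\Lambda$ and $t_f$ only. If $U_0$ and $(G,F)$ are $\alpha$ monotone, it is at most $M'=\max(2L+\Lambda,L^2)/\alpha$.
\end{Prop}
\begin{proof}
We denote by $K$ large constants depending on $\alpha,L,\Lambda,t_f$, and we define $V$ as above with $k+1$ in place of $k$. Then $\cL V\geq0$, and moreover
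\[
\cL V\geq\alpha|\xi|^2-2L|\xi||\eta|-L|\eta|^2\ \text{ in case (i)},\qquad \cL V\geq\gamma(0)|\xi|^2\ \text{ in case (ii)}.
\]
In both cases $|\xi|^2\leq K(\cL V+|\eta|^2)$, so that \eqref{id3} yields
\[
\cL|\eta|^2\leq(2L+\Lambda)N\leq K(\cL V+|\eta|^2).
\]
We may assume that $|\eta|^2\leq KV$ at $t=0$. Lemma \ref{max}, applied to $KV-e^{-Kt}|\eta|^2$, gives $|\eta|^2\leq Ke^{Kt}|\xi|(|\xi|+|\eta|)$, whence $|\eta|\leq(1+Ke^{Kt})|\xi|$. Under the last assumption we have $Q\geq\alpha N$, and lemma \ref{max} applies directly to $M'\la\xi,\eta\ra-|\eta|^2$.
\end{proof}

\subsection{An example without the growth condition}\label{sec:example}
We adapt Tychonoff's classical example for the heat equation to show that \eqref{growth} cannot simply be dropped. Let $\varphi_0(t)=e^{-1/t}$, and let $(\varphi_n)_{n\in\mathbb Z}$ be its successive derivatives and primitives, with $\varphi_n'=\varphi_{n+1}$ and $\varphi_n(0)=0$. Take a smooth function $\chi$ supported in $(-\frac12,\frac12)$ with $\chi(0)=1$, and set
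\[
v(t,s)=e^{-t}\sum_{n\in\mathbb Z}\varphi_n(t)\chi(s-n).
\]
The sum is locally finite, so $v$ is smooth on $[0,\infty)\times\R$. It vanishes at $t=0$ and solves $\partial_tv+v-v(t,s+1)=0$. We have $v(t,n)-v(t,n+\frac12)=e^{-t}\varphi_n(t)$. If $v$ were Lipschitz in $s$ uniformly on $(0,t_f)$, all the derivatives of $\varphi_0$ would thus share a common bound on this interval, and Taylor's formula at $0$ would force $\varphi_0=0$.

Now take $\lambda=1$, and let $T$ be the translation by the first vector of the canonical basis.
\begin{itemize}
\item If $d=1$, $F=0$ and $G(x,p)=U_0(x)=x$, then \eqref{ME} is satisfied by $U(t,x)=(1+t)x+t+t^2/2+v(t,x)$.
\item If $d=2$, $F(x,p)=p$, $G=0$ and $U_0=0$, then \eqref{ME} is satisfied by $U(t,x)=(0,v(t,x_1))$.
\end{itemize}
These data fall respectively under the first and the second case of \citep[Theorem 2]{BLL}. In both examples $U$ is smooth, but it is not Lipschitz in space uniformly on $(0,t_f)$.

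\appendix
\section{A maximum principle on the whole space}
The following lemma is standard. It is a version of \citep[Lemma 3]{BLL} which accounts for the behavior at infinity, and we prove it with the usual barrier.

\begin{Lemma}\label{max}
Let $U$ be a solution of \eqref{ME} and $\cL$ the associated operator. Let $Z$ be a real function, continuous on $[0,t_f)\times\R^{2d}$ and differentiable for $t>0$, such that $Z/(1+|x|^2+|y|^2)$ is bounded on $[0,t_1]\times\R^{2d}$ for every $t_1<t_f$. If $Z\geq0$ at $t=0$ and $\cL Z\geq0$ for $t>0$, then $Z\geq0$.
\end{Lemma}
\begin{proof}
We work on $[0,t_1]\times\R^{2d}$ with $t_1<t_f$, and we set $\Phi=e^{\kappa t}(1+|x|^4+|y|^4)$. Since $Tx$ and $F(x,U(t,x))$ grow at most linearly, $\cL\Phi>0$ for $\kappa$ large enough. Suppose that $Z$ takes a negative value. As $Z/\Phi$ tends to $0$ at infinity, it reaches a minimum $-\delta<0$, at a point where $t>0$. The function $Y=Z+\delta\Phi$ is nonnegative and vanishes at this point. There we have $\partial_tY\leq0$, $\nabla_xY=\nabla_yY=0$ and $Y-\tilde Y\leq0$, hence $\cL Y\leq0$. This contradicts $\cL Y\geq\delta\cL\Phi>0$.
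\end{proof}

\end{document}
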